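\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\POmega}{P\Omega}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ol}{\overline}
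\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\mleq}{<_{\max}}

\title[Generating second maximal subgroups]{A short proof of the generation bounds for second maximal subgroups of almost simple groups with alternating, classical or sporadic socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be maximal in a non-parabolic maximal subgroup of an almost simple group with alternating, classical or sporadic socle. Medina Capilla has shown that $M$ needs at most $7$ generators, and at most $5$ in the sporadic case. We give a much shorter proof, which does not determine the chief factors of $M$ and needs no new machine computation. The bounds $7$ and $5$ are attained for classical and sporadic socles. For alternating socles, where $7$ was also claimed to be attained, we show that the sharp bound is $6$.
\end{abstract}

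\maketitle

\section{Introduction}

Write $d(X)$ for the least number of generators of a finite group $X$. An almost simple group $G$ has $d(G)\le3$ \cite{DVL95}, and Burness, Liebeck and Shalev \cite{BLS13} proved that its maximal subgroups are $6$-generated. Lucchini, Marion and Tracey \cite{LMT} lowered this to $5$ using the theory of crowns.

One level further down lie the \emph{second maximal subgroups}, those $M$ with $M\mleq H\mleq G$ for some $H$. For the groups considered here, the bound $d(M)\le12$ was obtained in \cite{BLS17}. Medina Capilla \cite{MC} improved it to $7$, and to $5$ for sporadic socles. That proof first repairs the classification in \cite{LMT} of the maximal subgroups needing more than three generators, and then describes $M$ and its chief factors class by class. We prove the following without either step.

\begin{theorem}\label{main}
Let $G$ be almost simple with socle $G_0$, and let $M\mleq H\mleq G$.
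\begin{enumerate}[\upshape(1)]
\item If $G_0$ is classical and $H$ is not parabolic, then $d(M)\le7$.
\item If $G_0$ is alternating, then $d(M)\le6$.
\item If $G_0$ is sporadic, then $d(M)\le5$.
\end{enumerate}
Each of these bounds is attained.
\end{theorem}

This contains every assertion of \cite[Theorem 1]{MC} except one, which it refutes: the value $7$ is not attained for alternating socles. The example in \cite{MC} requires a maximal subgroup of a symmetric group with quotient $2^4$. The diagonal groups with such a quotient consist of even permutations (Lemma \ref{parity}), so they are maximal only in the alternating group.

Our method is to attach a subadditive weight to each section of $M$, depending on an irreducible module $A$. When $H$ resembles a wreath product, we ask whether the base of $M$ acts trivially on $A$. If it does not, only one section has any weight, and \cite{BLS13} bounds it with room to spare. If it does, only abelian quotients matter, and one pass through Aschbacher's classes bounds these (Lemma \ref{key}).

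Counting generators by cohomology is an old idea; see \cite{AG}. The quotient studied in Lemma \ref{key} also plays a role in \cite[Section 4]{MC}. We use no result of \cite{MC}. We do use the standard descriptions of maximal subgroups and the results on them in \cite{BLS13}. For sporadic socles we also use the computations published in \cite{BLS17}, data read from the Atlas, and the non-classical part of \cite{LMT}.

Section \ref{s:crowns} introduces weights. Sections \ref{s:max} and \ref{s:prelim} collect lemmas on maximal subgroups, first in general and then in classical groups. Sections \ref{s:class}, \ref{s:alt} and \ref{s:spor} prove the three parts of Theorem \ref{main}.

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\section{Theory of crowns}\label{s:crowns}

Fix a finite group $M$, a prime $\ell$ and an irreducible $\F_\ell M$-module $A$. Put $\theta=0$ if $A$ is trivial and $\theta=1$ otherwise. For any group $X$, let $\rk X$ be the $\ell$-rank of $X/X'$. We call a direct product of non-abelian simple groups, possibly empty, \emph{semisimple}.

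\begin{definition}
A \emph{section} of $M$ is a quotient $X/Y$ of normal subgroups of $M$. Its \emph{weight} is
\[
w(X/Y)=\frac{\dim H^1(X/Y,A^Y)^M}{\dim A}.
\]
For quotients of $M$ we also put $w^*(M/Y)=w(M/Y)+\theta$.
\end{definition}

\begin{theorem}\label{crowns}
Let $n\ge2$, and suppose that $M$ has at most five non-abelian chief factors. If $w^*(M)\le n$ for all $\ell$ and $A$, then $d(M)\le n$.
\end{theorem}

\begin{proof}
Let $\rho$ and $s$ be the dimensions of $A$ and $H^1(M/C_M(A),A)$ over $\End_M(A)$. Let $\delta$ be the number of complemented factors isomorphic to $A$ in a chief series. By \cite{AG} we have $s<\rho$ and
\begin{equation}\label{e:AG}
w(M)=(\delta+s)/\rho.
\end{equation}
The theory of crowns \cite{DVL98}, in the form \cite[Proposition 2.6]{LMT}, bounds $d(M)$ by the maximum of $2$ and the numbers $\theta+\lceil(\delta+s)/\rho\rceil$. Its hypothesis is that each non-abelian chief factor $T^k$ is equivalent to at most $|T|^k/(2k|\Out T|)$ chief factors. This number exceeds $5$, because $|\Out T|\le\log_2|T|$.
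\end{proof}

A second maximal subgroup of an almost simple group has at most five non-abelian chief factors \cite[Section 8]{BLS17}. Our task is therefore to bound $w^*(M)$ for a fixed $A$. We use the following rules constantly.

\begin{lemma}\label{rules}
Let $X/Y$ and $Y/Z$ be sections of $M$, and let $B\unlhd M$.
\begin{enumerate}[\upshape(1)]
\item $w(X/Y)\le w(X/Z)\le w(X/Y)+w(Y/Z)$.
\item $w(X/Y)\le d(P)$, where $P$ is $X/Y$ or its Sylow $\ell$-subgroup. If $X\neq Y$ and $X$ acts non-trivially on $A$, then $w(X/Y)\le d(X/Y)-1$. If $X$ acts trivially, then $w(X/Y)=\dim\Hom_M(X/Y,A)/\dim A\le\rk X/Y$.
\item If $X/Y$ is generated by the $M$-conjugates of $U\unlhd X/Y$, then $w(X/Y)\le d(U)$. If moreover $S\le N_M(U)$ and $XS$ acts trivially on $A$, then $w(X/Y)\le\rk U/[U,S]$.
\item A semisimple section has weight at most $1$.
\item If $B$ acts non-trivially on $A$, then $M/B$ has weight $0$, as does every section within $B$ on which $B$ acts nilpotently.
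\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the inflation--restriction sequence. For (2), a cocycle is determined by its values on generators, and restriction to a Sylow subgroup is injective. If $Y$ acts trivially and $X$ does not, the coboundaries have dimension $\dim A$.

By Clifford's theorem, $A$ is a sum of irreducible $X$-modules. If a normal subgroup acts non-trivially on a summand, restriction to that subgroup is injective on $H^1$ of the summand. This gives (4), since simple groups are $2$-generated. It also shows that, in (3), an $M$-invariant class is determined by its restriction to $U$.

In (5) we have $A^B=0$, so a central section of $B$ has no non-zero equivariant map to $A$. If instead it acts non-trivially, it has no cohomology, being abelian.
\end{proof}

In particular $w^*(M/Y)\le\max(1,d(M/Y))$, and central sections of $M$ have weight $0$ unless $A$ is trivial.

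\section{Maximal subgroups of finite groups}\label{s:max}

\subsection{Invariant subgroups}

\begin{theorem}[{\cite{DVL95}, \cite[Theorem 2]{BLS13}}]\label{known}
Let $X$ be almost simple with socle $T$.
\begin{enumerate}[\upshape(1)]
\item We have $d(X)\le3$. Moreover $d(X/T)\le2$, unless $q$ is an odd square and $T$ is $\PSL_n(q)$ with $n\ge4$ even, or $\POmega^+_n(q)$ with $n\ge8$.
\item If $R\mleq X$, then $d(R\cap T)\le4$ and $d(R)\le6$.
\end{enumerate}
\end{theorem}

If $M\mleq H$ does not contain $N\unlhd H$, then $M\cap N$ is a maximal $M$-invariant subgroup of $N$. The next two lemmas on such subgroups are standard; compare \cite{AS}.

\begin{lemma}\label{four}
Let $N$ be simple, alternating, or one of the projective classical groups $\ol\Omega$ of Section \ref{s:prelim}. Let $R$ act on $N$, and let $U$ be a maximal $R$-invariant subgroup such that $R$ induces all conjugations by elements of $U$. Then $d(U)\le4$, and $d(U)\le2$ if $N\cong\PSL_2(q)$.
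\end{lemma}

\begin{proof}
If $N$ is soluble or $\Sym(6)$, all its subgroups satisfy these bounds. Otherwise $N$ is simple or $\PSL_2(q)^2$, and we may take $R\le\Aut N$. The invariant subgroup $R\cap N$ contains $U$. So either $R\ge N$ and $U\unlhd N$, or $R\cap N=U$ and $R\mleq RN$. Apply Theorem \ref{known}, its analogue \cite[Lemma 2.8]{BLS17} for $\PSL_2(q)^2$, or \cite[Tables 8.1, 8.2]{BHRD} for $\PSL_2(q)$.
\end{proof}

\begin{lemma}\label{product}
Let $H$ permute transitively the factors of a normal subgroup $N^t$, and let $M\mleq H$. Suppose that the projection $U$ of $M\cap N^t$ to the first factor is proper. Then $M\cap N^t$ is the product of the $M$-conjugates of $U$, and $U$ is a maximal $M_1$-invariant subgroup of $N$, where $M_1$ is the stabiliser of that factor.
\end{lemma}

\begin{proof}
As $H=MN^t$, the group $M$ is transitive on the factors. If $U\le U^*<N$ and $U^*$ is $M_1$-invariant, the product of its conjugates is a proper $M$-invariant subgroup containing $M\cap N^t$. It therefore equals $M\cap N^t$.
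\end{proof}

The following observation replaces \cite[Lemmas 2.5, 2.6]{BLS17}.

\begin{lemma}\label{nu}
Let $J\mleq L$, let $V$ be an $L$-module, and let $g\in L\setminus J$ and $\epsilon=\pm1$. Then $V(g-\epsilon)$ generates the same submodule over $J$ as over $L$.
\end{lemma}

\begin{proof}
Every subgroup containing $V(g-\epsilon)$ is $g$-invariant, and $L=\langle J,g\rangle$.
\end{proof}

For abelian $V$, let $\del(V^t)$ be the group of vectors in $V^t$ with sum zero. Suppose that $V$ is cyclic. Taking $g$ to be a transposition shows that $\del(V^t)$ is a cyclic module for every $J\mleq\Sym(t)$. Taking a $3$-cycle shows that it is $2$-generated for every $J\mleq\Alt(t)$.

\subsection{Subgroups of wreath products}

If $W\le F^t$ and $V=X/Y$ is an invariant section of $F$, we call $(W\cap X^t)/(W\cap Y^t)$ the \emph{$V$-layer} of $W$. It embeds in $V^t$.

\begin{lemma}\label{cycle}
Let $V$ be abelian, let $M$ act on $V^t$ permuting the factors, and let $W$ be a section of $M$ that embeds equivariantly in $V^t$.
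\begin{enumerate}[\upshape(1)]
\item If $|V|_\ell=\ell^k$ and some $g\in M$ has $c$ cycles on the factors, then $w(W)\le ck$.
\item Suppose that $V$ is cyclic and that some $g\in M$ induces a cycle of length $u\in\{t-1,t\}$ prime to $\ell$. Then $w(W)\le2$, and $w(W)\le1$ if $\dim A>1$.
\item In \textup{(2)}, if the diagonal is invariant and $W$ embeds instead in the quotient of $V^t$ by the diagonal, then $w(W)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), filter $V$ so as to make it elementary abelian. Then $V^t$ has $ck$ generators over the principal ideal domain $\F_\ell[x]$, with $x$ acting as $g$. So does every submodule.

For (2), the cokernel and kernel of multiplication by $\ell$ on $W$ have the same composition factors. The kernel lies in a module $\F_\ell^t$ on which $g$ has characteristic polynomial $(x^u-a)(x-b)^{t-u}$. As $x^u-a$ is squarefree, no composition factor occurs more than twice, and only a one-dimensional one can be repeated. In (3) the polynomial is $(x^u-b^u)(x-b)^{t-u-1}$, which is squarefree.
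\end{proof}

The element in (2) exists whenever $M$ induces $\Sym(t)$.

\begin{lemma}\label{ASwreath}
Let $R$ be almost simple with socle $T$. Let $\ol M$ be a quotient of $M$ with $T^t\le\ol M\le R\wr\Sym(t)$. If $\ol M$ induces $\Sym(t)$, or induces $\Alt(3)$ and $\ell=2$, then $w^*(\ol M)\le6$.
\end{lemma}

\begin{proof}
We may assume that $T^t$ acts trivially on $A$. Either $R/T$ has a normal series with three cyclic factors, one of order at most $2$, or it is an extension of a subgroup of $\Sym(4)$ by a cyclic group. By Lemma \ref{cycle}, the corresponding layers have total weight at most $2+2+1$ or $3+2$, and at most $4$ unless $A=\F_2$. The top group has $w^*\le2$, and $w^*\le1$ if $A=\F_2$.
\end{proof}

\subsection{Diagonal groups}

For a non-abelian simple group $T$, let $D(T,k)=T^k.(\Out T\times\Sym(k))$ act in the usual way on $T^{k-1}$. The parity of this action is also discussed in \cite[Lemma 4.4]{BLS13}. The congruence for involutions below is a case of a theorem of Herzog \cite{He}.

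\begin{lemma}\label{parity}
\begin{enumerate}[\upshape(1)]
\item An automorphism that centralises a non-cyclic $2$-subgroup $E$ of $T$ is an even permutation of $T$.
\item If $k\ge3$ or $d(\Out T)=3$, then $D(T,k)$ consists of even permutations.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The automorphism commutes with left multiplication by $E$, so it lies in $E\wr\Sym(|T:E|)$. A translation of one coset is even, because $E$ is not cyclic. An interchange of two cosets is a product of $|E|$ transpositions, so it is even too.

(2) The perfect group $T^k$ is even. Let $k\ge3$. An automorphism applied to one coordinate is a product of $|T|^{k-2}$ permutations of equal sign. An interchange of two coordinates has $|T|^{k-2}(|T|-1)/2$ transpositions. Both are even, since $4$ divides $|T|$.

Let $k=2$, with $T$ as in Theorem \ref{known}(1). The standard diagonal, field and involutory graph automorphisms all satisfy (1), and triality has odd order. It remains to treat inversion, which is even if the number of solutions of $x^2=1$ is divisible by $4$.

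Since $q\equiv1\pmod 8$, diagonal matrices with entries $\pm1$ give a subgroup $E\cong2^3$ of $T$. The solutions with $|C_E(x)|\le2$ form $E$-orbits of length divisible by $4$. For each $E_0\le E$ of order at least $4$, the solutions with $C_E(x)=E_0$ form a union of cosets of $E_0$.
\end{proof}

\begin{corollary}\label{sym}
Every maximal subgroup of a symmetric group is $3$-generated.
\end{corollary}

\begin{proof}
Apply the O'Nan--Scott theorem. The groups $\Sym(a)\times\Sym(b)$, $\Sym(a)\wr\Sym(b)$ and $\mathrm{AGL}_a(p)$ are $2$-generated, and almost simple groups are $3$-generated. A maximal $D(T,k)$ has $k=2$ and $d(\Out T)\le2$, so it is $3$-generated by Theorem \ref{crowns}.
\end{proof}

\section{Abelian quotients of maximal subgroups of classical groups}\label{s:prelim}

We use the groups $\Omega\le I\le\Delta\le\Gamma\le\Sigma$ of a classical geometry of type $\mathbf L$, $\mathbf U$, $\mathbf S$ or $\mathbf O$, with $q$ a power of $p$. Thus $I$, $\Delta$ and $\Gamma$ consist of the isometries, similarities and semisimilarities. In type $\mathbf L$ we let $\Sigma$ be $\Gamma$ extended by the inverse transpose, in every dimension; otherwise $\Sigma=\Gamma$. Bars denote reduction modulo scalars. We write $(F,N)$ for either $(I,\Omega)$ or $(\ol\Delta,\ol\Omega)$. The following facts are in \cite[Chapter 2]{KL}.
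\begin{itemize}
\item $F/N$ and $F/F'$ are cyclic, except in type $\mathbf O$. There $I/\Omega$ and $F/F'$ embed in $2^2$, and $\ol\Delta/\ol\Omega$ embeds in $D_8$. The order of $F/N$ is prime to $p$, except in type $\mathbf O$ with $p=2$, where it is $2$.
\item $\ol\Sigma/\ol I$ is cyclic, or cyclic times $2$. So is $\Sigma/\Delta$, which is cyclic outside type $\mathbf L$.
\item If $\Omega=\Omega_2^\pm(q)$, then $N$ is cyclic of order prime to $p$ and $F$ is dihedral. Otherwise $\ol\Omega$ is semisimple and $2$-generated, or is one of
\[
\Sym(3),\ \Sym(3)^2,\ 3^2{:}Q_8,\ \Sym(6)\quad(q=2),\qquad \Alt(4),\ \Alt(4)^2\quad(q=3).
\]
These six groups are $2$-generated. Their socles are generated by one conjugacy class, contain no central chief factor, and have index dividing $p^3$.
\end{itemize}

Call the geometry \emph{large} if $\ol\Omega$ is simple and the dimension is at least $3$, or at least $5$ in type $\mathbf O$. In a large geometry, let $R$ be maximal in a group between $\Omega$ and $\Sigma$, with $R\ngeq\Omega$. By Aschbacher's theorem, either $\ol R$ is almost simple or $R$ is the stabiliser of a geometric structure. Modulo a unipotent radical, the stabiliser $R_I$ of that structure in $I$ has one of the following shapes \cite[Chapter 4]{KL}. Here $I_a$ is an isometry group of dimension $a$, and $c$ is cyclic.
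\begin{center}
\begin{tabular}{ll}\toprule
$\C_1$ & $I_a\times I_b$,\quad $\GL_a\times I_b$,\quad $\GL_a^2\times\GL_b$,\quad $2\times\Sp_{n-2}$\\
$\C_2$ & $I_a\wr\Sym(t)$,\quad $I_a\times I_a$,\quad $\GL_a.2$\\
$\C_3$, $\C_5$, $\C_8$ & $I_a.c$\\
$\C_4$ & $I_a\circ I_b$,\quad $(I_a\circ I_b).2$\\
$\C_6$ & $c.r^{2m}.Y$, with $Y$ irreducible and $Y/Y'$ cyclic\\
$\C_7$ & $(I_a\circ\dots\circ I_a).\Sym(t)$,\quad $(I_a\circ\dots\circ I_a).2^{t-1}.\Sym(t)$\\\bottomrule
\end{tabular}
\end{center}
In type $\mathbf O$ we have $|c|_2\le2$. The extra $2$'s in $\C_4$ and $\C_7$ act on pairs of factors as similarities of non-square multiplier. Such a similarity interchanges the two classes of reflections of an orthogonal factor. That factor then contributes at most $2$, rather than $2^2$, to $R_I/R_I'$. The same happens for an orthogonal subgroup in types $\mathbf L$ and $\mathbf U$, unless $R_I=c\times\mathrm{SO}_a$.

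\begin{lemma}\label{block}
Let $C$ be a section of $M$ with $N\le C\le F$, where $M$ preserves $N$. Then $w(C)\le2$. Moreover $w(C)\le1$, unless $q=\ell=2$ or the type is $\mathbf O$ with $q$ odd. A quotient $X$ of $M$ with $\ol\Omega\le X\le\ol\Sigma$ has $w^*(X)\le3$.
\end{lemma}

\begin{proof}
The stated bounds on $w(C)$ hold for $\rk C$ and $\rk\ol\Omega$. This suffices if $C$ acts trivially on $A$. Otherwise only the $2$-generated group $\ol\Omega$ has weight, and Lemma \ref{rules}(2) applies. Finally, cutting $X$ at $X\cap\ol\Delta$ gives $2+1$ or, in type $\mathbf L$ with $q>2$, gives $1+2$.
\end{proof}

\begin{lemma}\label{key}
Let $S\unlhd R\le\Sigma$ with $I\le S\Omega$, and suppose that $U=S\cap\Omega$ is a maximal $R$-invariant subgroup of $\Omega$. Assume that $\ell\ne p$, or that the geometry is large and $q\ge4$. Then $\rk U/[U,S]\le2$, unless the geometry is large and $\ol R$ is almost simple with socle in $\ol U$.
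\end{lemma}

\begin{proof}
If the geometry is not large, all $\ell$-subgroups of $\Omega$ are $2$-generated, unless $\ell=2$ and $\Omega=\Omega_4^+(q)=\SL_2(q)\circ\SL_2(q)$. In that case $S$ interchanges the two factors. For $q>3$, the group $\ol U$ is trivial, diagonal, or a product as in Lemma \ref{product}. For $q=3$, the Sylow $2$-subgroup of $U$ is $Z(\Omega)$ or $Q_8\circ Q_8$, since their quotient is a chief factor of $I$. The bound follows, because $2$-subgroups of $\SL_2(q)$ are $2$-generated.

Let the geometry be large. If $R\ge\Omega$, then $U$ is central and so cyclic. Otherwise $U=R\cap\Omega$ and $R\mleq R\Omega$, and we may assume that $R$ is geometric. Then $R_I\le S$ and $R_I/U=I/\Omega$. A unipotent radical can be ignored, since for $q\ge4$ it lies in $[U,R_I]$. There is an exact sequence
\[
1\to R_I'/[U,R_I]\to U/[U,R_I]\to K\to1,\qquad K=\ker(R_I/R_I'\to I/\Omega).
\]
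The first term is generated by the commutator of any two elements of $R_I$ whose images generate $I/\Omega$. It is trivial if $I/\Omega$ is cyclic, and has order at most $2$ otherwise.

Suppose first that we are not in type $\mathbf O$ with $\ell=2\ne p$. The table gives $\rk R_I\le2$, except for $\GL_a^2\times\GL_b$. There $K$ is the kernel of the product of three determinants, so $\rk K\le2$.

In the remaining case it suffices that $\rk K\le1$. This is clear if $|R_I/R_I'|_2\le8$, which leaves three kinds of group. For $\GL_a\times\Or_b$, the group $K$ embeds in $\GL_a/\SL_a$. For $\GL_a.2$ and $\GU_a.2$, the group $R_I/R_I'$ has a cyclic subgroup of index $2$. This cannot map onto $2^2$, so it contains $K$. For $\Or_a\times\Or_b$ we only have $|K|\le4$. But here two commuting reflections generate $I/\Omega$, so the first term vanishes.
\end{proof}

\begin{lemma}\label{five}
Let $\ol\Omega\le X\le\ol\Sigma$, and let $R\mleq X$ be a quotient of $M$ with $R\ngeq\ol\Omega$. Then $w^*(R)\le6$. Moreover $w^*(R)\le5$ if $q=\ell=2$, or if $q$ is odd and the type is $\mathbf S$ or $\mathbf O$.
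\end{lemma}

\begin{proof}
Lemma \ref{four} gives $w^*(R)\le4+w^*(X/\ol\Omega)$, and $w^*(R)\le2+3$ in dimension at most $2$. In higher dimension, either $X$ is almost simple and Theorem \ref{known} applies, or $d(X/\ol\Omega)\le2$, or $\Omega=\Omega_4^+(q)$ with $q$ odd. So only the second assertion needs proof.

If $q=\ell=2$, then $X/\ol\Omega\le\Sym(3)$ has $w^*\le1$. In types $\mathbf S$ and $\mathbf O$ with $q$ odd, $X/\ol\Omega$ is nilpotent with cyclic odd part. So we may take $A=\F_2$, and must show that $K=R\cap\ol\Delta$ has weight at most $4$. We may assume that $R$ is not almost simple. In type $\mathbf S$, Lemma \ref{key} gives $w(K)\le3$.

For type $\mathbf O$, note that if $D$ is a dihedral $2$-group, every subgroup of $D\wr2$ is $4$-generated. This is clear for subgroups of $D^2$. For the others, the rotation layer needs two generators, the reflection layer needs one by Lemma \ref{cycle}(1), and the top needs one. This settles dimension at most $4$, where a Sylow $2$-subgroup of $\ol\Delta$ embeds in some $D\wr2$.

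In higher dimension we pass to the largest $2$-quotient of the geometric stabiliser in $\ol\Delta$; its kernel lies in $K$ and has weight $0$. Each $I_a$ or $\ol\Delta_a$ becomes cyclic or dihedral. For $\Or_a\times\Or_b$ in $\C_1$, and for $\C_4$, we get an extension of two such groups. For $\C_7$ we get a subquotient of $D_8\wr2$, and for $\Or_{n/2}^2$ a group of order $16$. For $\Or_a\wr\Sym(2)$, the group $K\cap\ol I$ interchanges the summands, so it has weight at most $2+1$. In all other cases the largest $2$-quotient of $R_I$ has a series with three cyclic factors. As $|\ol\Delta:\ol I|\le2$, the result follows.
\end{proof}

\section{Proof of Theorem \ref{main}: classical groups}\label{s:class}

We show that $w^*(M)\le7$. By Theorem \ref{known}, we may assume that $H$ is not almost simple. Until Section \ref{s:exc} we also assume that $G\le\ol\Sigma$, so that $H$ is one of the geometric subgroups of \cite[Chapter 4]{KL}. The summands or tensor factors of a decomposition preserved by $H$ are called \emph{blocks}.

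\subsection{Subgroups with one or two classical factors}

\begin{prop}\label{unpermuted}
Suppose that $H$ lies in $\C_1$, $\C_3$, $\C_4$, $\C_5$ or $\C_8$, or has type $\GL_{n/2}.2$, or has two blocks and fixes both. Then $w^*(M)\le7$.
\end{prop}

\begin{proof}
There is $C\unlhd H$ such that $X=H/C$ satisfies $\ol\Omega_1\le X\le\ol\Sigma_1$ for some geometry. Either $C$ is cyclic, or there are two blocks over the same field, $X$ is induced on the first, and $N_2\le C\le F_2$ for the second. The two blocks may be taken in either order.

Suppose that, for some order, the image of $M$ in $X$ does not contain $\ol\Omega_1$. Then $C\le M$ and $M/C\mleq X$. Lemmas \ref{block} and \ref{five} give $1+6$ or $2+5$.

Otherwise the image of $M$ has $w^*\le3$, and it suffices to show that $w(M\cap C)\le4$. We may assume that there are two blocks. Subgroups of $F_2/N_2$ are $2$-generated, so we need $w(M\cap N_2)\le2$. The image of $M\cap N_2$ in $\ol\Omega_2$ is normal. If $\ell\ne p$, the scalars and the socle contribute at most $1$ each, or $N_2$ is cyclic. If $\ell=p$, that image is semisimple, is $\Sym(6)$, or has a $2$-generated Sylow $p$-subgroup.
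\end{proof}

\subsection{Classes $\C_2$ and $\C_7$}

Now let $H$ permute $t\ge2$ blocks transitively. Type $\Or_1(p)\wr\Sym(t)$ is covered by Proposition \ref{altwreath} with $k=2$, so we exclude it. From here on the classical notation refers to one block, with $(F,N)=(I,\Omega)$ in $\C_2$ and $(F,N)=(\ol\Delta,\ol\Omega)$ in $\C_7$.

Put $B=H\cap F^t$ and $B_M=M\cap B$. In $\C_2$ we form these groups in the preimages of $H$ and $M$, letting scalars act trivially on $A$. Sections 4.2 and 4.7 of \cite{KL} give the following.
\begin{enumerate}[(a)]
\item $B$ contains $N^t$. It contains $(x,x^{-1},1,\dots,1)$ for every isometry $x$, and for every $x\in F$ if $t\ge3$.
\item Modulo the image of $B$, the group $H$ embeds in $O\times\Sym(t)$. Here $O$ is the group $\ol\Sigma/\ol I$ of the whole space in $\C_2$, and its group $\Sigma/\Delta$ in $\C_7$.
\item The group $\Pi$ induced by $H$ on the blocks is $\Sym(t)$, except that it may be $\Alt(3)$ in $\C_7$ with orthogonal blocks.
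\end{enumerate}

Let $J$ be the image of $M$ in $\Pi$, and let $\tau$ be the value of $w^*$ on $M$ modulo the image of $B_M$. Then $w^*(M)\le w(B_M)+\tau$. By (b),
\begin{equation}\label{e:tau}
\tau\le\rk O+\rk J\ \text{ if $A$ is trivial},\qquad \tau\le\max(1,d(J))\ \text{ otherwise}.
\end{equation}
If $B_M$ acts non-trivially on $A$, then by Lemma \ref{rules}(5) only its $\ol\Omega$-layer has weight.

\begin{prop}
If $J\ne\Pi$, then $w^*(M)\le7$.
\end{prop}

\begin{proof}
Here $M$ is the preimage of $J\mleq\Pi$. If $t=2$, then $M$ has the shape $C.X$ of Proposition \ref{unpermuted}, and Lemma \ref{block} gives $2+3$. Let $t\ge3$. As $J$ has at most three orbits, the $\ol\Omega$-layer has weight at most $6$. So we may assume that $B$ acts trivially on $A$.

By (a), $B'=(F')^t$, and $\del(Y^t)\le B/B'\le Y^t$, where $Y=F/F'$. An element of $H$ acts on $Y^t$ by a permutation followed by the same automorphism in each coordinate. If $\Pi=\Alt(3)$, then $w(B)\le6$ and $\tau\le1$. So let $\Pi=\Sym(t)$. Then $\tau\le5$ by Corollary \ref{sym}.

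If $Y$ is cyclic, then $\del(Y^t)$ is a cyclic module by Lemma \ref{nu}, so $w(B)\le2$. If $Y=2^2$, there are two layers, each equal to $\del(2^t)$ or $2^t$. For transitive $J$ both are cyclic modules, and again $w(B)\le2$.

This leaves $Y=2^2$ and $J=\Sym(a)\times\Sym(t-a)$, where $w(B)\le4$ and $\tau\le4$. If $\tau>3$, then $A=\F_2$, and the kernel of $M\to J$ has non-cyclic image in $O$. Thus $H\in\C_2$, and this kernel contains a similarity $x$ of non-square multiplier. Every invariant homomorphism $B\to\F_2$ kills $\del([Y,x]^t)$, and $|[Y,x]|=2$. Hence $w(B)\le1+2$.
\end{proof}

\begin{prop}\label{fulltop}
If $J=\Pi$, then $w^*(M)\le7$.
\end{prop}

\begin{proof}
Let $\sigma$ be the sum of $\tau$ and the weight of the $F/N$-layer, so that $w^*(M)\le w(M\cap N^t)+\sigma$. By \eqref{e:tau}, $\tau\le3$, and $\tau\le2$ if $O$ is cyclic. By Lemma \ref{cycle}, the layer has weight at most $2$, or at most $3$ if $F/N=D_8$, in which case $O$ is cyclic. Considering also the order of $F/N$, we obtain
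\begin{equation}\label{e:sigma}
\sigma\le5,\quad\text{and}\quad\sigma\le3\ \text{ if $\ell=p$, or if $\ell$ is odd and the blocks are orthogonal.}
\end{equation}
Let $S$ be the projection of $B_M$ to the first factor.

\emph{Suppose that $S\ge N$.} The projections of $M\cap N^t$ are then normal in $N$, so the layer of a semisimple section is semisimple. With Lemma \ref{cycle}, this bounds the weight of the $\ol\Omega$-layer by $4$. So assume that $B_M$ acts trivially on $A$.

If $N$ is cyclic, then $w(M\cap N^t)\le2$. Otherwise the layer of the socle of $\ol\Omega$ has weight $0$. Indeed, filtering it by the kernels of successive projections shows that it contains no central chief factor of $B_M$. If $\ell\ne p$, only the scalar layer remains, of weight at most $2$. If $\ell=p$, only the layer above the socle remains, of weight at most $3$. Now use \eqref{e:sigma}.

\emph{Suppose that $S\ngeq N$.} By Lemma \ref{product}, $M\cap N^t$ is the product of the conjugates of $U=S\cap N$, and $U$ is a maximal $M_1$-invariant subgroup. Its $\ol\Omega$-layer has weight at most $4$, by Lemmas \ref{rules}(3) and \ref{four}. This suffices if $B_M$ acts non-trivially on $A$. It also suffices in the second case of \eqref{e:sigma}, where the scalars have order prime to $\ell$.

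In the remaining cases we apply Lemma \ref{key} to the group $R$ induced by $M_1$ on the first block, taking preimages in $\C_7$. Its hypothesis holds by (a), because $B=B_MN^t$. If $\rk U/[U,S]\le2$, then $w^*(M)\le2+5$. Otherwise $\ol R$ is almost simple, and the image of $M$ in $\ol R\wr\Sym(t)$ has $w^*\le6$ by Lemma \ref{ASwreath}. The kernel is trivial in $\C_7$. In $\C_2$ it embeds in $Z(I)^t$ modulo the diagonal, so it has weight at most $1$ by Lemma \ref{cycle}(3).
\end{proof}

\subsection{Class $\C_6$}

\begin{prop}
If $H\in\C_6$, then $w^*(M)\le7$.
\end{prop}

\begin{proof}
Here $H$ has a minimal normal subgroup $V=r^{2m}$. If $V\nleq M$, then $M\cong H/V$ is $6$-generated. So let $V\le M$.

The group $H/V$ has an irreducible normal subgroup $L$, equal to $\Sp_{2m}(r)$, $\Omega^\pm_{2m}(2)$, $Q_8$ or $\Alt(6)$. The quotient by $L$ is abelian and $2$-generated, with cyclic Sylow $r$-subgroup. As $L$ is generated by elements $g$ with $\dim[V,g]\le2$, Lemma \ref{nu} gives $w(V)\le2$. By Lemma \ref{four}, the part of $M/V$ in $L$ has weight at most $4$, plus $1$ for the scalars if $\ell=2\ne r$. The total is at most $2+4+1$ if $\ell=r$, and at most $0+5+2$ otherwise.
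\end{proof}

\subsection{Exceptional automorphisms}\label{s:exc}

\begin{prop}
If no $\Aut(G_0)$-conjugate of $G$ lies in $\ol\Sigma$, then $w^*(M)\le7$.
\end{prop}

\begin{proof}
Put $H_0=H\cap G_0$ and $M_0=M\cap G_0$. If $M_0=H_0$, then $d(M)\le4+3$. Otherwise $M/M_0\cong G/G_0$. This group is cyclic if $G_0=\Sp_4(2^f)$. If $G_0=\POmega_8^+(q)$, it lies in $\Sym(4)\times C_f$, and its first projection has order divisible by $3$. In both cases $w^*(M/M_0)\le2$, so we need $w(M_0)\le5$.

For $\Sp_4(2^f)$, the group $H_0$ is $(q\pm1)^2{:}D_8$, $(q^2+1){:}4$, $\Sp_4(q_0)$ or $\mathrm{Sz}(q)$ \cite[Table 8.14]{BHRD}. Hence $d(M_0)\le4$.

For $\POmega_8^+(q)$, choose a $3$-element $g\in M$ inducing triality, and put $e=(2,q-1)$. By \cite{Kl} there are six cases.

\emph{$H_0$ is almost simple.} Its socle contributes at most $4$. The quotient by the socle is cyclic, or is $2^2$ with $g$ acting irreducibly, and contributes at most $1$.

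\emph{$H_0=(D_{2k}\times D_{2k}).2^2$ with $k$ odd.} Every $\ell$-subgroup is $4$-generated.

\emph{$H_0=2^3.2^3.2^3.\PSL_3(2)$.} The image of $M_0$ in $\PSL_3(2)$ is that group, $\Sym(4)$, $7{:}3$, $D_8$ or $\Sym(3)$. It is $2$-generated and contains an element of order $3$ or $4$. Each factor $2^3$, and so each of its invariant subgroups, is a cyclic module for this element. Thus $d(M_0)\le5$.

\emph{$H_0=T.Y.2$, where $T$ is abelian of rank at most $2$ and $\PSL_3^\pm(q)\le Y\le\mathrm{PGL}_3^\pm(q)$.} If $\ell=p$ we get $0+4+1$. If $\ell\ne p$, all $\ell$-subgroups of $Y$ are $3$-generated, so for odd $\ell$ we get $2+3+0$. For $\ell=2$ we get $1+3+1$, since $g$ makes $O_2(T)$ a cyclic module over $\mathbb Z_2[\omega]$, where $\omega$ is a primitive cube root of unity.

\emph{$H_0=T.W(D_4)$, where $T$ is abelian of rank at most $4$.} For odd $\ell$ we get $4+1$. Let $\ell=2$, and write $W(D_4)=(Q_8\circ Q_8).\Sym(3)$. The element $g$ acts through an element of order $3$ in $W(F_4)$. Its fixed points on the $2$-adic root lattice, and on $(Q_8\circ Q_8)/Z(Q_8)$, have rank at most $2$. So all invariant sections of these two modules are $2$-generated over $\langle g\rangle$. Also, $g$ centralises at most one factor $Q_8$. Hence the part of $M_0$ in $Q_8\circ Q_8$ has weight at most $2$, whether or not $A$ is trivial. We get $2+2+1$.

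\emph{$H_0=e.\PSL_2(q)^4.e.2^2$.} Here $g$ has two cycles on the four factors and is irreducible on $2^2$. The sections outside $\PSL_2(q)^4$ contribute at most $2$, and at most $1$ if $A$ is non-trivial. Let $W$ be the part of $M_0$ in $\PSL_2(q)^4$. If $W$ is the whole group, is not subdirect, or is semisimple, then $w(W)\le2$ by Lemmas \ref{rules}, \ref{four} and \ref{product}. Otherwise $q\le3$, and Lemma \ref{cycle}(1) gives $w(W)\le4$. It gives $w(W)\le2$ for trivial $A$, since the socle layer then has weight $0$.
\end{proof}

This proves the bound in Theorem \ref{main}(1). The following example, taken from \cite{MC}, attains it.

\begin{example}
Let $G$ be the projective image of $\Or_{40}^+(9)\langle\phi\rangle$, where $\phi$ is the field automorphism. The subgroup $H$ of type $\Or_8^+(9)\wr\Sym(5)$ is maximal \cite[Table 3.5.E]{KL}. Let $M$ be the preimage of $\Sym(2)\times\Sym(3)$. Since $-1\in\Omega_8^+(9)$, the group $M$ maps onto $(2^2\wr\Sym(2))\times(2^2\wr\Sym(3))\times2$, and hence onto $2^7$.
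\end{example}

\section{Proof of Theorem \ref{main}: alternating groups}\label{s:alt}

We show that $w^*(M)\le6$. Subgroups of $\Aut(\Alt(6))$ are $4$-generated, so we may assume that $G\le\Sym(n)$ and apply the O'Nan--Scott theorem. Theorem \ref{known} deals with almost simple $H$.

\subsection{Intransitive and affine subgroups}

Let $H$ be subdirect in $\Sym(a)\times\Sym(b)$. If $M$ has a proper projection, that projection is maximal and $M$ contains its kernel in $H$. Corollary \ref{sym} then gives $d(M)\le2+3$. If $M$ is subdirect, then $d(M)\le2+2$.

Let $H=V{:}L$ with $\SL(V)\le L\le\GL(V)$ over $\F_p$. If $V\nleq M$, then $M\cong L$ is $2$-generated. Otherwise $w(V)\le1$, by Lemma \ref{nu} applied to transvections. The part of $M$ in $\PSL(V)$ has weight at most $4$. What remains is two central cyclic sections of order prime to $p$. Hence $w^*(M)\le6$.

\subsection{Wreath products}

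A wreath product subgroup that fixes both of its two factors has just been treated.

\begin{prop}\label{altwreath}
Let $k,t\ge2$. Let $H\le\Sym(k)\wr\Sym(t)$ contain the derived subgroup and be transitive on the factors. If $M\mleq H$, then $w^*(M)\le6$.
\end{prop}

\begin{proof}
Define $B$, $B_M$, $\Pi$, $J$ and $S$ as in Section \ref{s:class}, with $(F,N)=(\Sym(k),\Alt(k))$.

Suppose that $J\ne\Pi$. If $t=2$, then $M=B$ is $4$-generated. Let $t\ge3$. As $J$ has at most three orbits and $d(N^3)\le3$, we have $w(N^t)\le3$. So we may assume that $B$ acts trivially on $A$. Now $B/B'$ is $\del(2^t)$ or $2^t$. If $J=1$, it has rank at most $3$. Otherwise it is $2$-generated over $J$, and $d(J)\le4$.

Suppose that $J=\Pi$ and $S\ge N$. Some element of $M$ has at most two cycles on the factors, so $w(M\cap N^t)\le4$. If $B_M$ acts trivially, then, as in Proposition \ref{fulltop}, only a layer of a section of order $\ell$ has weight. This gives $2+2$.

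Suppose that $J=\Pi$ and $S\ngeq N$. Then $M\cap N^t$ is the product of the conjugates of $U=S\cap N$, and has weight at most $4$. So assume that $B_M$ acts trivially. Either $U\unlhd N$, so that $d(U)\le2$, or $S\mleq\Sym(k)$. In the latter case $[U,S]=S'$, since $S/U$ is cyclic, and so $\rk U/[U,S]\le3$ by Corollary \ref{sym}. As $B/N^t$ is a cyclic $\Pi$-module, we get $3+1+2$.
\end{proof}

\subsection{Diagonal type subgroups}

\begin{prop}
If $H=D(T,k)\cap G$, then $w^*(M)\le6$.
\end{prop}

\begin{proof}
Suppose that $M\cap T^k$ is semisimple. The quotient of $M$ by it is $(3+3)$-generated, by Theorem \ref{known} and Corollary \ref{sym}, and the result follows. Otherwise, if $k=2$ and $H$ fixes both factors, then $M=T.R$ with $R$ maximal in an almost simple group. Again the result follows.

In the remaining case, Lemma \ref{product} gives $M\cap T^k\cong U^k$ with $U\ne1$. Here $U=R\cap T$ and $R\mleq X$, where $X$ and $R$ are induced on a factor $T$ by its stabilisers in $H$ and $M$. Thus $w(U^k)\le4$, and $M/U^k\cong H/T^k$.

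Let $A$ be non-trivial. The group $\Out T$ is cyclic-by-nilpotent or is $\Sym(4)\times C_f$. So $H/T^k$, which is $\Out T\times\Sym(k)$ or lies in $\Out T\times2$, has weight at most $1$ by Lemma \ref{rules}(2) and (5). Hence $w^*(M)\le4+1+1$.

Let $A$ be trivial. Then
\[
w^*(M)\le\rk U/[U,R]+\rk X/T+\rk\Sym(k).
\]
This is at most $6$ unless $\ell=2$, $\rk X/T\ge2$ and $T\not\cong\PSL_2(q)$. Then $T$ is $E_6(q)$, $E_7(q)$, or the group of a large geometry other than $\Sp_4(2^f)$, and $q\ne2$.

Suppose that $T$ is classical and not $\POmega_8^+(q)$. The group $\ol I$ is generated by $T$ and pseudo-reflections. Each of these has odd order or satisfies Lemma \ref{parity}(1), so $\ol I\le X$. By Lemma \ref{key}, either the sum is at most $2+3+1$, or $R$ is almost simple and Lemma \ref{ASwreath} applies.

Finally, let $T$ be $\POmega_8^+(q)$, $E_6(q)$ or $E_7(q)$. In the first case $X$ contains triality. In all three cases $q$ is a square and $\rk X/T=2$, so we need $\rk U\le3$. This holds if $U$ is almost simple. It holds if $U$ is parabolic, as at most three nodes are deleted. The other possibilities for $U$ are listed in Section \ref{s:exc}, in \cite[Theorem 8]{LS} and in \cite[Tables 5.1, 5.2]{LSS}. The shapes given there all have $\rk U\le3$.
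\end{proof}

\begin{example}
The group $\Alt(6)$ has $45$ involutions, so inversion is a product of $157$ transpositions. Hence $J=D(\Alt(6),2)$ is maximal in $\Sym(360)$ \cite{LPS}, and it maps onto $2^3$. Let $T=\PSL_4(9)$, so that $\Out T$ also maps onto $2^3$. By Lemma \ref{parity} and \cite{LPS}, $D(T,360)$ is maximal in an alternating group. Its maximal subgroup $T^{360}.(\Out T\times J)$ maps onto $2^6$.
\end{example}

\section{Proof of Theorem \ref{main}: sporadic groups}\label{s:spor}

We use Atlas notation. The lists of maximal subgroups and the data on modules are those of \cite{Atlas,JLPW,Wi,DLP}.

\subsection{Reduction to local subgroups}

Section 4 of \cite{BLS17} proves $d(M)\le5$ unless $G_0$ is $Co_1$, $Fi_{23}$, $Fi_{24}'$, $\mathbb B$ or $\mathbb M$. It also exhibits a second maximal subgroup of $Fi_{22}.2$ with quotient $2^5$, so the bound is attained. For $H$ not almost simple, the proofs in that section further establish $d(M)\le4$ in the following cases:
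\begin{itemize}
\item $G=Co_1$;
\item $G=Fi_{23}$, and $H$ is $3^{1+8}.2^{1+6}.3^{1+2}.2S_4$, $[3^{10}].(L_3(3)\times2)$, $2^{6+8}{:}(A_7\times S_3)$ or $S_6(2)\times S_4$;
\item $G=Fi_{24}$, and $H\ne S_3\times O_8^+(3){:}S_3$;
\item $G=\mathbb B$, and $H$ is not $2.{}^2E_6(2){:}2$, $(2^2\times F_4(2)){:}2$ or $2^{1+22}.Co_2$;
\item $G=\mathbb M$, and $|H|<5\cdot10^9$.
\end{itemize}
Metacyclic $H$ are trivial to handle. If $H$ is almost simple and cyclic modulo its socle, then $d(M)\le4+1$.

Every remaining $H$ has the form $Q.L$ with $L=C.X$. Here $X$ is almost simple, and every subgroup of $C$ of prime power order is $2$-generated. Either $Q=1$ and $C$ is one of
\[
1,\ 2,\ 3,\ 2^2,\ S_3,\ A_4,\ D_{10},\ 3^2{:}2,\ 7{:}3,\ 7{:}6,\ A_5,\ A_6,
\]
or $Q=O_p(H)$ and $H$ appears in the following table.
\begin{center}
\begin{tabular}{cp{12.3cm}}\toprule
(a) & $3^7.O_7(3)$,\ \ $3^8.O_8^-(3).2$,\ \ $5^{3+3}.(2\times L_3(5))$,\ \ $3^{1+10}{:}U_5(2){:}2$,\ \ $5^{1+6}{:}2J_2{:}4$,\ \ $2^{1+12}.3U_4(3).2$,\ \ $(2^2\times2^{1+8}).(3\times U_4(2)).2$\\[3pt]
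(b) & $2^{2+11+22}.(M_{24}\times S_3)$,\ \ $2^{5+10+20}.(L_5(2)\times S_3)$,\ \ $3^{2+5+10}.(M_{11}\times2S_4)$,\ \ $2^{3+6+12+18}.(3S_6\times L_3(2))$,\ \ $3^{3+2+6+6}.(L_3(3)\times SD_{16})$,\ \ $2^{3+12}.(A_6\times L_3(2))$,\ \ $2^{6+8}.(A_8\times S_3)$,\ \ $3^{2+4+8}.(A_5\times2A_4).2$\\[3pt]
(c) & $2^{11}.M_{23}$,\ \ $2^{11}.M_{24}$,\ \ $2^{10+16}.O_{10}^+(2)$,\ \ $2^{1+22}.Co_2$,\ \ $2^{1+24}.Co_1$,\ \ $3^{1+12}.2Suz.2$\\[3pt]
(d) & $[3^{13}]{:}(L_3(3)\times2)$\\\bottomrule
\end{tabular}
\end{center}
Let $J$ be the image of $M$ in $L$.

\begin{lemma}
We have $w^*(J)\le5$. If $Q\ne1$ and $\ell=p$, then $w^*(J)\le3$.
\end{lemma}

\begin{proof}
We claim that the maximal subgroups of each $X$ are $3$-generated. If its socle is sporadic, exceptional, or alternating of degree at most $12$, this is \cite[Theorem 1]{LMT}. Otherwise $X$ is one of
\begin{gather*}
L_2(8).3,\ L_3(3),\ L_3(5),\ L_5(2),\ U_4(2).2,\ U_4(3).2,\ U_5(2).2,\ U_6(2).2,\ U_6(2).S_3,\\
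O_7(3),\ O_8^+(2).S_3,\ O_8^+(3).S_3,\ O_8^+(3).S_4,\ O_8^-(3).2,\ O_{10}^+(2).
\end{gather*}
Since the classical part of \cite{LMT} is amended in \cite{MC}, we read these cases from \cite{Atlas,BHRD}. In each maximal subgroup listed there, $\delta\le3$ for trivial modules and $\delta\le2$ for the others. So \eqref{e:AG} proves the claim.

The first bound is now $2+3$. The second is immediate if $p\nmid|C|$ or $|L|_p\le p^3$. This leaves the $2$-local groups in row (b). Modulo a normal $3$-subgroup, $J$ is then a direct product of two $2$-generated groups, one of which has cyclic abelianisation. So $w^*(J)\le3$.
\end{proof}

\subsection{The local subgroups}

\begin{prop}
If $H$ appears in the table and $\ell=p$, then $w^*(M)\le5$.
\end{prop}

\begin{proof}
If $Q\nleq M$, the chief factors of $M$ in $M\cap Q$ are chief factors of $H$. Each one isomorphic to $A$ has weight $1/\rho$, and the others have weight $0$. No module occurs more than twice, except in row (d), where one with $\rho=3$ occurs at most four times. So $w(M\cap Q)\le2$.

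Now let $Q\le M$, so that $J\mleq L$. In rows (a)--(c) we show that $V=Q/\Phi(Q)$ is $2$-generated as a $J$-module, which gives $2+3$.

\emph{Row (a).} Leave the last group aside. The perfect residual of $L$ is irreducible on $V$. It is generated by root elements or involutions $g$ for which $V(g-1)$ or $V(g+1)$ has dimension at most $2$, so Lemma \ref{nu} applies. For $3U_4(3)$ this dimension is taken over $\F_4$, whose scalars lie in $\Phi(L)\le J$.

For the last group, $V=\F_4\oplus\F_4^4$. If $J\ge U_4(2)$, the second summand is irreducible and the claim is clear. Otherwise $J$ contains the normal subgroup of order $3$. Both summands are then cyclic, the second by Lemma \ref{nu} applied to transvections.

\emph{Row (b).} Here $V=V_1\otimes V_2$ as a module for the displayed product $L_1\times L_2$. The dimensions are, in order, $(11,2)$, $(10,2)$, $(5,2)$, $(6,3)$, $(3,2)$, $(4,3)$, $(4,2)$ and $(4,2)$. The subgroup $J$ contains $L_1$ or $L_2$. If an irreducible module has dimension $\rho$ over its endomorphism field, a sum of $2\rho$ copies of it is $2$-generated. This settles everything except $J\ge L_2$ in the first three groups. There we choose an involution $g\in L_1\setminus J$ with $\dim[V_1,g]\le4$. Then $[V,g]$ is a sum of at most four copies of $V_2$, and Lemma \ref{nu} applies.

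\emph{Row (c).} Suppose that $V$ needs three generators. Then $J$ is reducible, and so is not normal in $L$. The dual $V^*$ contains $2\rho+1$ copies of an irreducible $J$-module, of dimension $\rho$ over its endomorphism field $\F_{p^e}$. The kernel $K$ of this module fixes a subspace of dimension $f\ge(2\rho+1)\rho e$.

If $\rho e=1$, then $J$ fixes at least seven $1$-spaces. Being maximal and self-normalising, it fixes at most one in each $L$-orbit. But the numbers of orbits on $1$-spaces are $3$, $2$, $2$, $5$, $3$ and $2$. Hence $\rho e>1$ and $f\ge6$. We now bound fixed spaces of $p'$-subgroups by averaging the Brauer character $\chi$ of $V$.

Let $p=3$. Then $\operatorname{Re}\chi\le4$ on non-identity elements, so the $3'$-subgroups of $K$ have order at most $4$. Also $J/K$ is cyclic or lies in $\GL_2(3)$. Thus $J$ is soluble, and so is the preimage of $3^{2+4}{:}2(S_4\times D_8)$. This group has $|J|_2=2^8$ and $|J'|_2\ge8$, a contradiction.

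Let $p=2$ and $\rho=1$. Then $J$ has a non-trivial cyclic quotient of odd order, so it is $23{:}11<M_{23}$ or $7^2{:}(3\times2A_4)<Co_1$. The first forces $e=10$, which is too large. In the second, $K\ge7^2$, and $\chi\le3$ on elements of order $7$. This gives $f\le3$, a contradiction.

Let $p=2$ and $\rho\ge2$, so that $f\ge10$. As $\operatorname{Re}\chi\le6$ on non-identity elements, $|K|_{2'}\le3$. If $(\rho,e)\ne(2,1)$, then $f\ge20$. This forces $K=1$ and $|J|\le180$, which is impossible in $Co_1$ and $Co_2$. So $J/K\le\GL_2(2)$ and $|J|_{2'}\le9$. None of these groups has such a maximal subgroup.

\emph{Row (d).} In $Q$ there are four chief factors of order $27$ and one of order $3$. As $Q$ is non-abelian and $H$ has no normal subgroup of order $3$, a factor of order $27$ lies in $\Phi(Q)$. The group $J\cap L_3(3)$ is $2$-generated, and is irreducible or a maximal parabolic. Each factor of order $27$ is therefore a cyclic module for it, with no trivial quotient. Hence $w(Q)\le3$ and $w^*(J)\le2$.
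\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
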